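\documentclass[conference,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,bm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\onecolumn

\begin{document}

\title{A Short Proof for Non-binary Two-Deletion Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Song and Cai proved that, for every fixed even $q$, there are $q$-ary
two-deletion correcting codes with $5\log n+O(\log q\log\log n)$ bits
of redundancy and a near-linear time encoder, where $n$ is the message
length. The known proofs reduce this theorem to the binary code of
Guruswami and H{\aa}stad. We give a short direct proof that relies on
no earlier deletion code. It has two cases: one is settled by a sign
argument, and the other by the fact that two deleted symbols cannot
have three different colors. The proof works for every $q\geq3$, gives
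redundancy $5\log n+O(\log q+\log\log n)$, and needs no lookup table. A
variant covers $q=2$.
\end{abstract}

\section{Introduction}

Deletions are typical errors in DNA-based storage, which has renewed
interest in codes that correct a few of them with little redundancy.
The redundancy of a $q$-ary code $\mathcal C$ of length $N$ is
$N\log q-\log|\mathcal C|$ bits, where $\log$ is to base $2$.

Levenshtein \cite{Lev} showed that the binary Varshamov-Tenengolts (VT)
codes correct one deletion with redundancy $\log n+O(1)$. For two
deletions, explicit binary codes with redundancy $O(\log n)$ were found
in \cite{BGZ}. The coefficient of $\log n$ was lowered to $8$ in
\cite{GS}, to $7$ in \cite{SRB}, and to $4$ by Guruswami and H{\aa}stad
\cite{GH}. Binary codes with coefficient $4$ that correct two edits in
linear time were recently given in \cite{LSYG}.

For nonbinary alphabets, the main theorem of Song and Cai
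\cite[Theorem 2]{SC} is the following. For each fixed even $q>2$, there
is a $q$-ary two-deletion correcting code with redundancy
$5\log n+O(\log q\log\log n)$ that can be encoded in near-linear time
using a lookup table of polynomial size. Their proof combines the code
and the constrained encoder of \cite{GH}, a second binary two-deletion
code, the VT code, and a classification of the pairs of deletions that
produce a given subsequence. Liu, Tjuawinata and Xing \cite{LTX} and Ye
\emph{et al.} \cite{YSYGE} obtained the coefficient $5$ for all $q>2$.
They too begin by recovering an auxiliary binary string, so their
proofs also rest on a binary two-deletion code with coefficient $4$.
The smaller coefficients $4$ (Xie and Chen; see the accounts in
\cite{LSYG,EnGad}) and $3$ (En Gad \cite{EnGad}) are now known for
every fixed $q$. However, those encoders take polynomial time of high
degree, so these results do not imply the theorem of Song and Cai.

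In this paper, we prove that theorem without passing through a binary
code. Our results are as follows.
\begin{itemize}
\item[1)] For every $q\geq3$, even or odd, we construct a two-deletion
correcting code with redundancy $5\log n+O(\log q+\log\log n)$ and
encoding time $n(q\log n)^{O(1)}$, with no lookup table. The only
outside result we use is Chebyshev's estimate that the $j$th prime is
$O(j\log j)$.
\item[2)] The abstract of \cite{SC} also includes $q=2$, where the
statement follows from \cite{GH}. For completeness, we adapt our
argument to prove the binary bound $4\log n+O(\log\log n)$ as well.
This is not used for 1).
\end{itemize}
The burst-deletion codes of \cite{SC} are separate results and are not
considered here.

The idea is to view two confusable strings as obtained from one string
of length $n+2$ by deleting two different pairs of positions. If the
intervals spanned by the pairs overlap, then two VT-type checksums,
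costing $3\log n$ bits, separate the strings. Otherwise, all symbols
that move between one string and the other move in the same direction.
We split the alphabet into three colors. Some color is not deleted, and
the sum of its positions detects the move unless the affected interval
is short. The three position sums have a fixed total, so they cost only
$2\log n$ bits.

Most of the tools are known. VT checksums of the $q$-ary differential
sequence are due to Nguyen, Cai and Siegel \cite{NCS}, and sign
arguments for higher-order checksums appear in \cite{SRB,GH,PZ}. The
work closest to our first case is that of Sun and Ge \cite{SG}, who
partition confusable strings and count sign changes of accumulated
differential sequences. They point out that this approach runs into
limitations for two nonbinary deletions. The use of a pattern that the
deletions leave intact goes back to \cite{BGZ,GS}, and position sums of
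a pattern are used to locate errors in \cite{LP,LSYG}. Our contribution
is the observation that three colors handle the one configuration in
which the sign argument fails.

Section II collects notation and three routine lemmas. Section III
contains the construction and its proof, and Section IV concludes.
Binary codes are treated in Appendix A.

\section{Preliminaries}

Let $\mathbb Z_q=\{0,1,\ldots,q-1\}$ and $n\geq3$. We write $[s,t]$ for
the \emph{interval} $\{s,\ldots,t\}$, which is empty if $s>t$, and
$[n]=[1,n]$. A string $\bm x$ has length $|\bm x|$, and $x_I$ is its
substring on the interval $I$. All constants hidden in $O(\cdot)$ are
absolute.

Two strings of the same length $\ell$ are \emph{confusable} if they
have a common subsequence of length at least $\ell-2$. A
\emph{two-deletion correcting code} is a set of strings of equal
length, no two distinct members of which are confusable.

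\begin{rem}\label{rem-sub}
If $\bm y$ is obtained from $\bm x$ by two deletions, then $y_i$ comes
from position $i$, $i+1$ or $i+2$ of $\bm x$, so $y_{[s,t-2]}$ is a
subsequence of $x_{[s,t]}$. Hence, if $\bm x$ and $\bm x'$ are
confusable, then so are $x_I$ and $x'_I$ for every interval $I$.
\end{rem}

\subsection{A Hash Function for Short Strings}

The first lemma is a crude form of syndrome compression \cite{SGB}. It
is applied only to strings of logarithmic length.

\begin{lem}\label{lem-hash}
There are an absolute integer constant $\kappa$ and an integer-valued
function $\chi$ on nonempty $q$-ary strings, computable in time
$(q|\bm w|)^{O(1)}$, such that $0\leq\chi(\bm w)<(q|\bm w|)^\kappa$ and
$\chi(\bm w)\neq\chi(\bm w')$ whenever $\bm w$ and $\bm w'$ are
distinct and confusable.
\end{lem}
\begin{IEEEproof}
Let $\ell=|\bm w|$ and read strings as integers in base $q$. By trying
two deletions and two insertions, list the at most $q^2\ell^4$ strings
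$\bm w'\neq\bm w$ confusable with $\bm w$. Each difference
$\bm w-\bm w'$ has fewer than $\ell\log q$ prime factors. By
Chebyshev's estimate, the least prime $p$ that divides none of these
differences is at most $(q\ell)^{O(1)}$, and it can be found by trial.
Let $\chi(\bm w)=p^2+(\bm w\bmod p)$. This number determines both $p$
and $\bm w\bmod p$. So $\chi(\bm w')=\chi(\bm w)$ implies
$p\mid\bm w-\bm w'$, which is false for every listed $\bm w'$.
\end{IEEEproof}

\subsection{Dense Strings}

We take the \emph{pattern} $\bm p=012$ if $q\geq3$. (For $q=2$,
Appendix A uses $\bm p=00110011$.) Let
$$k=|\bm p|,\qquad Q=q^k,\qquad s=\lceil Q\ln(Qn^2)\rceil,\qquad L=ks,$$
so that $L\leq(q\log n)^{O(1)}$.

\begin{defn}
The \emph{blocks} are the intervals $[(j-1)L+1,jL]$ with
$1\leq j\leq n/L$. A string $\bm x\in\mathbb Z_q^n$ is \emph{dense} if
$x_B$ contains $\bm p$ as a substring for every block $B$.
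\end{defn}

Messages are made dense by sequence replacement, in the spirit of
\cite{WI}.

\begin{lem}\label{lem-dense}
There is a one-to-one mapping $\bm u\mapsto(\bm x,\epsilon)$ from
$\mathbb Z_q^n$ to $\mathbb Z_q^n\times\{0,1\}$, computable in time
$n(q\log n)^{O(1)}$, such that $\bm x$ is always dense.
\end{lem}
\begin{IEEEproof}
Call a string of length $L$ \emph{bad} if it does not contain $\bm p$.
Cut into $s$ pieces of length $k$, a bad string is an $s$-digit number
in base $Q-1$. We have
$$n^2(Q-1)^s\leq n^2Q^s\exp(-s/Q)\leq Q^{s-1}=q^{L-k}.$$
So a change of base writes any triple $(r,j,\bm w)$, with $r,j\in[n]$
and $\bm w$ bad, as $L-k$ symbols. Prefixing $\bm p$ gives a string of
length $L$, the \emph{record} of the triple.

Suppose $r$ blocks of $\bm u$ are bad. Remove them, and put their $r$
records $(r,j,\bm w)$ at the front, where $j$ is the index of the block
and $\bm w$ is its content. The result $\bm x$ is dense. Let
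$\epsilon=\min\{r,1\}$. If $\epsilon=0$, then $\bm u=\bm x$. Otherwise,
the first block of $\bm x$ gives $r$, and the first $r$ blocks tell us
what to put back and where.
\end{IEEEproof}

\subsection{Strings That Differ Only in a Short Interval}

As in \cite{GH,SC}, we add up hash values over overlapping windows. For
$1\leq j\leq\lceil n/L\rceil$, let $J_j=[(j-1)L+1,(j+1)L]\cap[n]$. With
$K=(2qL)^\kappa$, define
$$h(\bm x)=\Big(\sum_{j\text{ even}}\chi(x_{J_j})\bmod K,\ \
\sum_{j\text{ odd}}\chi(x_{J_j})\bmod K\Big).$$

\begin{lem}\label{lem-local}
Suppose $\bm x,\bm x'\in\mathbb Z_q^n$ are confusable and agree outside
an interval $I\subseteq[n]$ that contains no block. If
$h(\bm x)=h(\bm x')$, then $\bm x=\bm x'$.
\end{lem}
\begin{IEEEproof}
Let $I$ start in $[(j-1)L+1,jL]$. It cannot extend beyond $(j+1)L$, so
$I\subseteq J_j$. The other windows with index of the same parity are
disjoint from $J_j$, so their terms cancel and
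$\chi(x_{J_j})\equiv\chi(x'_{J_j})\pmod K$. Both values lie in
$[0,K-1]$, so they are equal. By Remark \ref{rem-sub} and Lemma
\ref{lem-hash}, $x_{J_j}=x'_{J_j}$.
\end{IEEEproof}

\section{Nonbinary Two-Deletion Correcting Codes}

Throughout this section, $q\geq3$. For a $q$-ary string $\bm x$, put
$x_0=0$ and define its \emph{steps} and \emph{heights} as the integers
$$d_i(\bm x)=(x_i-x_{i-1})\bmod q\ \in[0,q-1],\qquad
H_i(\bm x)=d_1(\bm x)+\cdots+d_i(\bm x).$$
The heights determine $\bm x$, since $H_i(\bm x)\equiv x_i\pmod q$.

The \emph{color} of a symbol $\sigma\in\mathbb Z_q$ is
$\min\{\sigma,2\}$. Thus $\bm p=012$ contains all three colors. Let
$N_c(\bm x)$ be the number of symbols of color $c$ in $\bm x$, and let
$S_c(\bm x)$ be the sum of their positions.

\textbf{Construction 1}: For $\bm x\in\mathbb Z_q^n$, let $f(\bm x)$
consist of $h(\bm x)$ and the residues
\begin{gather}
\sum_{i=1}^nH_i(\bm x)\bmod(2qn+1),\qquad
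\sum_{i=1}^niH_i(\bm x)\bmod(2qn^2+1),\label{eq-moments}\\
N_c(\bm x)\bmod3,\qquad S_c(\bm x)\bmod(2n+1),\qquad c\in\{0,1\}.
\label{eq-colors}
\end{gather}
Since $N_0+N_1+N_2=n$ and $S_0+S_1+S_2=n(n+1)/2$, the value $f(\bm x)$
also determines the residues \eqref{eq-colors} for $c=2$.

\begin{thm}\label{thm-sketch}
The value $f(\bm x)$ has $5\log n+O(\log q+\log\log n)$ bits and is
computable in time $n(q\log n)^{O(1)}$. If
$\bm x,\bm x'\in\mathbb Z_q^n$ are dense and confusable, and
$f(\bm x)=f(\bm x')$, then $\bm x=\bm x'$.
\end{thm}

The proof uses one fact about heights.

\begin{lem}\label{lem-height}
Let $\bm w$ be obtained from $\bm z$ by deleting $z_a$. There is an
$e\in\{0,q\}$ such that $H_i(\bm w)=H_i(\bm z)$ for $i<a$, and
$H_i(\bm w)=H_{i+1}(\bm z)-e$ for $a\leq i\leq|\bm w|$.
\end{lem}
\begin{IEEEproof}
This is clear if $z_a$ is the last symbol. Otherwise, the deletion
replaces the two steps $d_a,d_{a+1}$ of $\bm z$ by the single step
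$(d_a+d_{a+1})\bmod q=d_a+d_{a+1}-e$, and changes no other step.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm-sketch}]
The function $f$ takes $O(q^2n^5K^2)$ values, and
$\log K=O(\log q+\log\log n)$. The time bound follows from Lemma
\ref{lem-hash}, since each window has length at most $2L$.

Each of $\bm x,\bm x'$ arises from a common subsequence by two
insertions. Make all four insertions, putting those of $\bm x$ first in
any gap used by both. This gives a string $\bm z$ of length $n+2$ and
four distinct positions $a<b$ and $a'<b'$ such that $\bm x$ is $\bm z$
without $z_a,z_b$, and $\bm x'$ is $\bm z$ without $z_{a'},z_{b'}$. By
symmetry, assume $a<a'$.

\emph{Case 1: $a'<b$.} Lemma \ref{lem-height}, applied twice, gives
$e_1,e_2\in\{0,q\}$ with
\begin{equation}\label{eq-two}
H_i(\bm x)=\begin{cases}
H_i(\bm z),&i<a,\\
H_{i+1}(\bm z)-e_1,&a\leq i<b-1,\\
H_{i+2}(\bm z)-e_1-e_2,&i\geq b-1.
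\end{cases}
\end{equation}
The same holds for $\bm x'$ with $a',b',e_1',e_2'$. Write
$d_i=d_i(\bm z)$ and $\Delta_i=H_i(\bm x)-H_i(\bm x')$, and let
$m=\min\{b,b'\}-1$. Since $a<a'\leq m$, subtraction gives
\begin{align*}
\Delta_i&\in\{0,\ d_{i+1}-e_1,\ e_1'-e_1\}
 &&\text{for } i<m,\\
\Delta_i&\in(e_1'-e_1-e_2)+\{d_{i+2},\ e_2'\}
 &&\text{for } i\geq m,\text{ if } b<b',\\
\Delta_i&\in(e_1'-e_1+e_2')-\{d_{i+2},\ e_2\}
 &&\text{for } i\geq m,\text{ if } b'<b.
\end{align*}
On each of the ranges $i<m$ and $i\geq m$, the numbers $\Delta_i$
therefore lie in one closed interval between consecutive multiples of
$q$. So on each range they are all nonnegative or all nonpositive. Also
$|\Delta_i|\leq2q$, so the equality of the residues \eqref{eq-moments}
gives $\sum_i\Delta_i=\sum_ii\Delta_i=0$. Hence
$$\sum_{i=1}^n\Delta_i=0\qquad\text{and}\qquad
\sum_{i=1}^n\big(i-m+\tfrac12\big)\Delta_i=0.$$
In at least one of these sums, no two terms have opposite signs. Thus
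every $\Delta_i$ is zero, and $\bm x=\bm x'$.

\emph{Case 2: $a<b<a'<b'$.} Choose a color $c$ that neither $z_a$ nor
$z_b$ has. Then $N_c(\bm x)-N_c(\bm x')$ counts the symbols of color
$c$ among $z_{a'},z_{b'}$. It is divisible by $3$, so it is zero.
Therefore, every symbol of color $c$ in $\bm z$ survives in both
$\bm x$ and $\bm x'$. If such a symbol lies between positions $a$ and
$b'$ of $\bm z$, then its position in $\bm x'$ exceeds its position in
$\bm x$ by $1$ or $2$. Otherwise, the two positions are equal. So
$0\leq S_c(\bm x')-S_c(\bm x)\leq2n$. This difference is divisible by
$2n+1$, so it is zero, and $z_{[a,b']}$ has no symbol of color $c$.

Let $I=[a,b'-2]$. The strings $\bm x$ and $\bm x'$ agree outside $I$,
and $x_I$ is a subsequence of $z_{[a,b']}$, so it does not contain
$012$. As $\bm x$ is dense, $I$ contains no block. By Lemma
\ref{lem-local}, $\bm x=\bm x'$.
\end{IEEEproof}

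We turn $f$ into a code in the usual way \cite{BGZ,GH,SC}. Given
$\bm u\in\mathbb Z_q^n$, compute $(\bm x,\epsilon)$ by Lemma
\ref{lem-dense}. View $(\epsilon,f(\bm x))$ as one integer and let
$\bm v$ be its base-$q$ expansion. Let $\bm w$ be the base-$q$
expansion of $\chi(\bm v)$ with each digit written three times. Both
expansions are padded with leading zeros to lengths that depend only on
$n$ and $q$. Define
\begin{equation}\label{eq-enc}
\mathcal E(\bm u)=(\bm x,\bm v,\bm w).
\end{equation}

\begin{thm}\label{thm-code}
For every $q\geq3$, the mapping $\mathcal E$ is one-to-one and
computable in time $n(q\log n)^{O(1)}$. Its image is a $q$-ary
two-deletion correcting code with redundancy
$5\log n+O(\log q+\log\log n)$ bits.
\end{thm}
\begin{IEEEproof}
Suppose $\mathcal E(\bm u)=(\bm x,\bm v,\bm w)$ and
$\mathcal E(\bm u')=(\bm x',\bm v',\bm w')$ are confusable. By Remark
\ref{rem-sub}, their corresponding parts are confusable. After any two
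deletions from $\bm w$, the symbol in position $3j-2$ is still the
$j$th digit of $\chi(\bm v)$. So $\chi(\bm v)=\chi(\bm v')$, and Lemma
\ref{lem-hash} gives $\bm v=\bm v'$. That is, $\epsilon=\epsilon'$ and
$f(\bm x)=f(\bm x')$. Theorem \ref{thm-sketch} gives $\bm x=\bm x'$,
and Lemma \ref{lem-dense} gives $\bm u=\bm u'$.

The redundancy is $(|\bm v|+|\bm w|)\log q$. By Theorem
\ref{thm-sketch}, $|\bm v|\log q=5\log n+O(\log q+\log\log n)$, and by
Lemma \ref{lem-hash},
$|\bm w|\log q=O(\log(q|\bm v|))=O(\log q+\log\log n)$. The time bound
follows from Lemmas \ref{lem-hash} and \ref{lem-dense} and Theorem
\ref{thm-sketch}.
\end{IEEEproof}

\begin{rem}
Theorem \ref{thm-code} implies \cite[Theorem 2]{SC}. Suppose that, as
in \cite{SC}, $q$ is fixed and a polynomial-size table is allowed. Then
$\chi$ can be tabulated on all strings of length at most $2L$, and
encoding takes a linear number of operations on $O(\log n)$-bit words.
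The code is systematic in the same sense as that of \cite{SC}: the
check symbols are appended to a precoded message.
\end{rem}

\section{Conclusions}

We proved the two-deletion theorem of Song and Cai directly, for all
alphabet sizes and without a lookup table. For $q\geq3$, two height
checksums handle overlapping pairs of deletions. Two position sums
confine the remaining pairs to a short interval, where brute force is
affordable. We did not optimize the lower-order term, or the decoder,
which can try all pairs of insertions in polynomial time. It would be
interesting to find an equally short argument that gives the
coefficient $4$ with near-linear encoding for $q\geq3$.

\appendices
\section{The Binary Case}

Let $q=2$ and $\bm p=00110011$. Three colors are no longer available,
so we count the strings $\pi\in\{0,1,00,01,11\}$ instead. The resulting
checksums are essentially those of \cite{GH}, and the analysis follows
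Section III.

Pad each binary string $\bm w$ with $w_0=w_{|\bm w|+1}=0$. For
$0\leq i\leq|\bm w|+1$, let $P_i^\pi(\bm w)$ be the number of
occurrences of $\pi$ that end at a position in $[1,i]$. For $i\geq1$,
summing over positions gives
\begin{equation}\label{eq-id}
P^0_i=i-P^1_i,\qquad P^{01}_i=P^1_i-P^{11}_i,\qquad
P^{11}_i-P^{00}_i=P^1_i+P^1_{i-1}-i.
\end{equation}
All sums below run over $i\in[n+1]$.

\textbf{Construction 2}: For $\bm x\in\{0,1\}^n$, let
$f^{\mathrm b}(\bm x)$ consist of $h(\bm x)$, the residue
$\sum_iiP^1_i(\bm x)\bmod7(n+1)^2$, and the residues
$$P^\pi_{n+1}(\bm x)\bmod7,\qquad
\sum_iP^\pi_i(\bm x)\bmod7(n+1),\qquad\pi\in\{1,11\}.$$

\begin{thm}
If $\bm x,\bm x'\in\{0,1\}^n$ are dense and confusable, and
$f^{\mathrm b}(\bm x)=f^{\mathrm b}(\bm x')$, then $\bm x=\bm x'$.
Hence \eqref{eq-enc}, with $f^{\mathrm b}$ in place of $f$, gives a
binary two-deletion correcting code with redundancy
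$4\log n+O(\log\log n)$ and encoding time $n(\log n)^{O(1)}$.
\end{thm}
\begin{IEEEproof}
The second claim follows from the first as in Theorem \ref{thm-code}.
For the first, choose $\bm z,a,b,a',b'$ as in the proof of Theorem
\ref{thm-sketch}.

Since $|\pi|\leq2$, the formulas of Lemma \ref{lem-height} hold for
$P^\pi$, where $e$ is now the decrease in the total number of
occurrences of $\pi$. Inspecting the deleted bit and its two neighbors
shows that $|e|\leq1$, that $e\leq0$ if the deleted bit does not appear
in $\pi$, and that $e\geq0$ if $\pi=01$. So \eqref{eq-two} holds for
each $P^\pi$, with $e_1,e_2,e_1',e_2'$ depending on $\pi$, and
$\Delta^\pi_i=P^\pi_i(\bm x)-P^\pi_i(\bm x')$ satisfies
$|\Delta^\pi_i|\leq6$. The congruences given by $f^{\mathrm b}$ are
therefore equalities. By \eqref{eq-id} and
$\Delta^1_0=\Delta^1_n=\Delta^1_{n+1}=0$, we obtain
\begin{equation}\label{eq-zero}
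\Delta^\pi_{n+1}=\sum_i\Delta^\pi_i=0\ \text{ for all five }\pi,\qquad
\sum_ii\Delta^1_i=0,\qquad
\sum_ii\Delta^{00}_i=\sum_ii\Delta^{11}_i.
\end{equation}

\emph{Case 1: $a'<b$.} For $\pi=1$, all increments of $P^\pi$ and all
the numbers $e$ lie in $\{0,1\}$. Case 1 of Theorem \ref{thm-sketch}
applies with $P^1$ in place of $H$ and $1$ in place of $q$. It gives
$\Delta^1=0$, so $\bm x=\bm x'$.

\emph{Case 2: $a<b<a'<b'$.} Fix $\pi$, and let $d_j\in\{0,1\}$ indicate
whether $\pi$ ends at position $j$ of $\bm z$. From
$\Delta^\pi_{n+1}=0$ we get $e_1+e_2=e_1'+e_2'$, so \eqref{eq-two}
gives
\begin{equation}\label{eq-three}
\Delta^\pi_i=\begin{cases}
d_{i+1}-e_1,&a\leq i<b-1,\\
d_{i+1}+d_{i+2}-(e_1+e_2),&b-1\leq i<a',\\
d_{i+2}-e_2',&a'\leq i<b'-1,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
Call $\pi$ \emph{good} if $e_1$, $e_1+e_2$ and $e_2'$ are all at most
$0$.

Suppose some $\pi$ is good. The numbers $\Delta^\pi_i$ are nonnegative
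and sum to zero, so $d_j=0$ for all $j\in[a+1,b']$. Thus $z_{[a+1,b']}$
does not contain $\pi$, and hence does not contain $0011$. Deleting one
symbol from it gives $x_{[a,b'-2]}$, which therefore does not contain
$00110011$. So $[a,b'-2]$ contains no block, and Lemma \ref{lem-local}
gives $\bm x=\bm x'$.

Now suppose no $\pi$ is good. Let $\alpha=z_a$ and $\beta=1-\alpha$. We
have the following observations.
\begin{itemize}
\item[i)] $z_b=\beta$. Otherwise, since $\bm x$ and $\bm x'$ have the
same weight, all four deleted bits equal $\alpha$, and $\pi=\beta$ is
good.
\item[ii)] For $\pi=01$ we have $e_1+e_2\geq1$, since otherwise all
four numbers $e$ vanish and $01$ is good. By i), $\bm x$ has one $0$
and one $1$ fewer than $\bm z$. So \eqref{eq-id}, applied to the total
counts, shows that $e_1+e_2\leq0$ for both $\pi=11$ and $\pi=00$.
\item[iii)] For $\pi=\beta\beta$ we also have $e_1\leq0$. As $\pi$ is
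not good, $e_2'=1$, which forces $z_{b'}=\beta$. By \eqref{eq-three},
$\Delta^{\beta\beta}_i$ is nonnegative for $i<a'$ and nonpositive for
$i\geq a'$.
\item[iv)] For $\pi=\alpha\alpha$ we now have $e_2'\leq0$. As $\pi$ is
not good, $e_1=1$. By \eqref{eq-three}, $\Delta^{\alpha\alpha}_i$ is
nonpositive for $i<b-1$ and nonnegative for $i\geq b-1$.
\end{itemize}
By \eqref{eq-zero},
$$\sum_i\big(i-b+\tfrac32\big)\Delta^{\alpha\alpha}_i
=\sum_i\big(i-a'+\tfrac12\big)\Delta^{\beta\beta}_i.$$
Every term on the left is nonnegative and every term on the right is
nonpositive, so $\Delta^{00}=\Delta^{11}=0$. Then \eqref{eq-id} gives
$\Delta^1_i=-\Delta^1_{i-1}$ for all $i\in[n+1]$. Since $\Delta^1_0=0$,
we conclude that $\Delta^1=0$ and $\bm x=\bm x'$.
\end{IEEEproof}

\end{document}
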